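\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\iseij}[6]{\left\{\begin{array}{ccc}#1&#2&#3\\#4&#5&#6\end{array}\right\}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Spin networks on the screen. Exact plane waves and the nodal structure of $6j$ symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
As a function of two opposite spins, the Wigner $6j$ symbol fills an $N\times N$ ``screen'', whose appearance is usually explained by the asymptotic formula of Ponzano and Regge. We show that the local content of that formula is exact. For all spins, the four symbols on a classically allowed unit cell of the screen are the values of a single plane wave, whose frequencies are two dihedral angles of the tetrahedron at the centre of the cell. Outside the caustic we prove that the symbols never vanish, have explicit signs, and decay at every step at least at the semiclassical rate. The signs on the whole screen form an alternating sign matrix, with the caustic as its arctic curve, and two further algebraic curves separate its local patterns exactly. We determine the number of nodal domains up to $O(N\log N)$, uniformly in the four fixed spins. On the fully symmetric screen it is asymptotic to $(2-\sqrt3)N^2$.
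\end{abstract}

\section{Introduction}

The $6j$ symbols are the elementary amplitudes of spin networks. When two opposite entries vary, they form, after normalization, an orthogonal matrix. Ragni, Littlejohn, Bitencourt, Aquilanti and Anderson \cite{images} displayed such matrices as images on a square screen, following the classification of caustics in \cite{boundaries}. The images show waves inside the caustic, decay in the corners outside it, and an envelope that is lowest where the ridges meet. These observations rest on computed examples and are interpreted through semiclassical theory.

That theory goes back to Ponzano and Regge \cite{PR}, and was developed from the three-term recurrence by Schulten and Gordon \cite{SG}. Roberts \cite{roberts} proved the oscillatory formula for a Euclidean tetrahedron whose size tends to infinity. Garoufalidis and van der Veen \cite{GV} treated the Euclidean, flat and Minkowskian cases under the same scaling, and Littlejohn and Yu \cite{LY} derived a uniform semiclassical approximation. All these statements are asymptotic. They do not decide, for instance, whether a given symbol outside the caustic can be one of the nontrivial zeros \cite{BL}. The paper \cite{recur}, a companion to \cite{images}, gives an exact five-term recurrence on the screen, and recurrences in terms of dihedral angles which are approximate.

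Here we prove statements that hold on every screen, with no assumption on the size or the ratios of the spins. The key is to attach the tetrahedron to the centre of a cell of four neighbouring symbols. The plane-wave description then has no error term (Theorem \ref{th:wave}).

Contiguous $6j$ symbols have long been known to satisfy linear relations \cite{wilson,varsh,BLS}. What is new, as far as we know, is the exact geometric form of the relations on a cell, together with its consequences. We also borrow three standard ideas from oscillation theory: Sturm's counting of sign changes (see \cite{GK}), Pr\"ufer's phase, and Sonin's monotone envelope. Difference equations were used in \cite{KZ} to bound the extreme zeros of the Hahn polynomials and their limits.

Section 2 sets up the geometry and proves the plane-wave theorem. Section 3 treats the nonclassical regions, the ridges, the signs and the nodal domains, first in general and then on the symmetric screen. Section 4 contains concluding remarks.

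\section{Some theory and methods}

\subsection{Sites and cells}

Fix spins $a,b,c,d$ and write
\[
w(x,y)=\iseij{a}{b}{x}{c}{d}{y},\qquad A=a+\tfrac12,\ \dots,\ X=x+\tfrac12,\quad Y=y+\tfrac12 .
\]
The function plotted in \cite{images} is $U=2\sqrt{XY}\,w$, which has the same signs as $w$. The screen is the square $\mathcal S=[X_-,X_+]\times[Y_-,Y_+]$, where
\begin{align*}
X_-&=\max(|A-B|,|C-D|),& X_+&=\min(A+B,C+D),\\
Y_-&=\max(|A-D|,|B-C|),& Y_+&=\min(A+D,B+C).
\end{align*}
Its side is an integer $N$, and we assume $N\ge2$. East and North are the directions of increasing $X$ and $Y$.

The $N^2$ admissible points $(X,Y)$ are called \emph{sites}. A \emph{cell} is a unit square with centre $(\xi,\eta)\in\mathcal S$, where $\xi-X_-$ and $\eta-Y_-$ are integers. For $s,t=\pm1$, we write $w_{st}$ for the symbol at its corner $(X,Y)=(\xi+s/2,\eta+t/2)$. A cell is \emph{interior} if all four corners are sites. A \emph{strip} is a row of cells with a given $\eta$, where $Y_-<\eta<Y_+$.

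On the outermost rows and columns, Racah's sum \cite{varsh} has a single term. Its sign is $(-1)^{a+b+c+d}$ for $x=x_{\max}$ or $y=y_{\max}$. It is $(-1)^{b+c+y}$ for $x=b-a$, and similarly in the remaining cases. Thus:

\begin{itemize}
\item[(B)] $w\neq0$ on the outermost sites. Its sign is $(-1)^{a+b+c+d}$ along the North and East sides, and alternates along the West and South sides.
\end{itemize}

\subsection{Dihedral angles and caustics}

For real $(X,Y)\in\mathcal S$, put $\sigma=A^2+B^2+C^2+D^2$, $K=(A^2-B^2)(C^2-D^2)$, and
\begin{align}
P_X&=\frac1X\Big\{[X^2-(A-B)^2][(A+B)^2-X^2]\nonumber\\
&\qquad\qquad\times[X^2-(C-D)^2][(C+D)^2-X^2]\Big\}^{1/2},\\
Q_X&=X(X^2+2Y^2-\sigma)-K/X .
\end{align}
Define $P_Y,Q_Y$ by exchanging $X\leftrightarrow Y$ and $B\leftrightarrow D$. The function $P_X$ depends only on $X$. It vanishes at $X_\pm$ and is positive in between. If $X_-=0$, then $K=0$ and we set $P_X=Q_X=0$ at $X=0$.

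Let $H_1,H_2$ be the heights of the triangles $ABX$ and $CDX$ over the edge $X$, and let $\theta_X$ be the exterior dihedral angle there. Elementary geometry gives
\begin{gather*}
P_X=4XH_1H_2,\qquad 6V=XH_1H_2\sin\theta_X,\\
2Y^2=\sigma-X^2+K/X^2+4H_1H_2\cos\theta_X .
\end{gather*}
Hence, for a Euclidean tetrahedron of volume $V$,
\begin{equation}\label{eq:angle}
Q_X=P_X\cos\theta_X,\qquad 24V=P_X\sin\theta_X ,
\end{equation}
and likewise for $Y$. The resulting rational identity
\begin{equation}\label{eq:vol}
576V^2=P_X^2-Q_X^2=P_Y^2-Q_Y^2
\end{equation}
holds on all of $\mathcal S$, with $V^2$ given by the Cayley--Menger determinant. A point is \emph{classical} if $V^2>0$, and \emph{nonclassical} otherwise. A cell is named after its centre.

Fix $Y_-<Y<Y_+$. Then $Q_Y$ is an increasing affine function of $X^2$. Turning the two faces about the edge $Y$ produces every angle $\theta_Y\in[0,\pi]$, and the triangle inequalities keep $X$ in $[X_-,X_+]$. Therefore
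\begin{equation}\label{eq:ends}
Q_Y\le-P_Y\ \text{ at }X=X_-,\qquad Q_Y\ge P_Y\ \text{ at }X=X_+ .
\end{equation}
We extend $\theta_Y$ continuously to the open square, by $0$ where $Q_Y\ge P_Y$ and by $\pi$ where $Q_Y\le-P_Y$. We do the same for $\theta_X$.

A nonclassical point of the open square is called \emph{eastern} or \emph{western} according as $Q_Y>0$ or $Q_Y<0$. It is called \emph{northern} or \emph{southern} according as $Q_X>0$ or $Q_X<0$. This defines four regions NE, NW, SE, SW, with the following property.

\begin{itemize}
\item[(G)] A point of one of these regions stays in it when it moves horizontally or vertically, within the open square, towards the corresponding corner.
\end{itemize}

For example, moving East from an eastern point preserves $Q_Y\ge P_Y$. By (\ref{eq:vol}) it preserves $|Q_X|\ge P_X>0$, and hence the sign of $Q_X$.

\subsection{Recurrence and flux}

At a site, put $\lambda=x(x+1)$, $\mu=y(y+1)$, $\xi_\pm=X\pm\frac12$, and
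\[
P_\pm=P_X(\xi_\pm),\qquad Q_\pm=Q_X(\xi_\pm,\sqrt\mu).
\]
The recurrence of Schulten and Gordon \cite{SG}, divided by $\lambda$, reads
\[
P_+w(x+1,y)+P_-w(x-1,y)=2X\,(\lambda+1+2\mu-\sigma-K/\lambda)\,w(x,y).
\]
It also holds for $x=0$, with $K/\lambda$ read as $0$, by the closed forms of the symbols with an entry $0$ or $1$ \cite{varsh}. We have
\[
\xi_++\xi_-=2X,\qquad \xi_+^3+\xi_-^3=2X(\lambda+1),\qquad \xi_+^{-1}+\xi_-^{-1}=2X/\lambda .
\]
So the coefficient on the right is exactly $Q_++Q_-$, and the recurrence says that the two expressions
\begin{equation}\label{eq:flux}
g_X:=P_+w(x+1,y)-Q_+w(x,y)=Q_-w(x,y)-P_-w(x-1,y)
\end{equation}
agree. We call $g_X$ the horizontal flux. The symmetry $x\leftrightarrow y$, $b\leftrightarrow d$ gives a vertical flux $g_Y$. Two adjacent symbols cannot both vanish, since the recurrence would propagate the zeros and contradict (B).

\begin{lemma}\label{lem:flux}
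At every site, $g_X=g_Y$.
\end{lemma}

\begin{proof}
Define an operator $L_x$ on functions $f$ of the sites by
\[
4X\,L_xf=P_+f(x+1,y)+P_-f(x-1,y)-[Q_X(\xi_+,0)+Q_X(\xi_-,0)]f ,
\]
and define $L_y$ symmetrically. The two recurrences are $L_xw=\mu w$ and $L_yw=\lambda w$. The operators act on different variables and so commute. Hence
\[
L_x(\lambda w)=L_xL_yw=L_yL_xw=L_y(\mu w).
\]
When $x\to x\pm1$, the value of $\lambda$ changes by $\pm2\xi_\pm$. Using (\ref{eq:flux}),
\begin{align*}
L_x(\lambda w)-\lambda\mu w
&=\frac{\xi_+P_+w(x+1,y)-\xi_-P_-w(x-1,y)}{2X}\\
&=g_X+\frac{\xi_+Q_+-\xi_-Q_-}{2X}\,w\\
&=g_X+(2X^2+2Y^2-\sigma)\,w .
\end{align*}
In the last step we used $\xi_\pm Q_\pm=\xi_\pm^4+(2\mu-\sigma)\xi_\pm^2-K$. In the same way, $L_y(\mu w)-\lambda\mu w=g_Y+(2X^2+2Y^2-\sigma)w$. \qed
\end{proof}

\subsection{Exact plane waves}

On a cell, all geometric quantities are evaluated at the centre. They refer to the tetrahedron with edges $A,B,C,D,\xi,\eta$.

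\begin{theorem}\label{th:wave}
At every corner of a cell that is a site,
\begin{equation}\label{eq:cell}
s\,(Q_Xw_{st}-P_Xw_{-s,t})=t\,(Q_Yw_{st}-P_Yw_{s,-t}).
\end{equation}
If the cell is classical, there are real numbers $M\ne0$ and $\psi$ such that
\begin{equation}\label{eq:wave}
w_{st}=M\sin\Big(\psi-\frac{s\theta_X+t\theta_Y}{2}\Big)\qquad\text{for all } s,t=\pm1 .
\end{equation}
\end{theorem}

In (\ref{eq:cell}), a corner lying off the screen always has coefficient zero.

\begin{proof}
At the corner $(s,t)$ we have $\mu=\eta^2+t\eta$, so
\[
Q_X(\xi,\sqrt\mu)=Q_X(\xi,\eta)+2t\xi\eta .
\]
Equation (\ref{eq:flux}) and its vertical analogue become
\begin{align*}
g_X&=s\,(Q_Xw_{st}-P_Xw_{-s,t})+2st\,\xi\eta\,w_{st},\\
g_Y&=t\,(Q_Yw_{st}-P_Yw_{s,-t})+2st\,\xi\eta\,w_{st}.
\end{align*}
The last terms are equal, and Lemma \ref{lem:flux} gives (\ref{eq:cell}).

A classical cell is interior, by (\ref{eq:vol}). Let $\phi_{st}=\psi-(s\theta_X+t\theta_Y)/2$. By (\ref{eq:angle}), the array $M\sin\phi_{st}$ makes both sides of (\ref{eq:cell}) equal to $-24VM\cos\phi_{st}$, so it is a solution. Since $0<\theta_X<\pi$, we can choose $M\neq0$ and $\psi$ to match $w_{++}$ and $w_{-+}$. Since $P_Y>0$, the equations with $t=+1$ determine the other two values. \qed
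\end{proof}

The dihedral angles can therefore be read from the symbols. Computing $M^2\sin^2\theta_X$ from each of the two rows of a classical cell gives
\[
2\,(w_{++}w_{-+}-w_{+-}w_{--})\cos\theta_X=w_{++}^2+w_{-+}^2-w_{+-}^2-w_{--}^2 .
\]
For example, take $a=b=c=d=1$ and $\xi=\eta=2$. The tabulated values are $w_{++}=1/30$ and $w_{+-}=w_{-+}=w_{--}=1/6$. They give $\cos\theta_X=3/5$, which is the exact value for the tetrahedron with four edges $3/2$ and two opposite edges $2$.

\section{Nodal structure and Discussion}

\subsection{Nonclassical regions}

On a nonclassical interior cell, put $\epsilon_X=\sgn Q_X$ and $\epsilon_Y=\sgn Q_Y$. Define the hyperbolic dihedral angles $\tau_X,\tau_Y\ge0$ by
\[
\cosh\tau_X=|Q_X|/P_X,\qquad \cosh\tau_Y=|Q_Y|/P_Y .
\]
These are the decay rates of semiclassical theory. The outward corner of the cell is $(s,t)=(\epsilon_Y,\epsilon_X)$.

\begin{theorem}\label{th:forb}
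On a nonclassical interior cell none of the four symbols vanishes, and for $s,t=\pm1$,
\begin{equation}\label{eq:decay}
\epsilon_X\,\frac{w_{-\epsilon_Y,t}}{w_{\epsilon_Y,t}}\ge e^{\tau_X},\qquad
\epsilon_Y\,\frac{w_{s,-\epsilon_X}}{w_{s,\epsilon_X}}\ge e^{\tau_Y}.
\end{equation}
\end{theorem}

\begin{proof}
The substitution $w_{st}\to s\,w_{s,-t}$ changes the sign of $Q_X$ in (\ref{eq:cell}), and $w_{st}\to t\,w_{-s,t}$ changes that of $Q_Y$. On the whole screen, each amounts to a reflection combined with an alternating sign. The argument below uses only (\ref{eq:cell}), (G), the monotonicity of $Q_Y$ and the nonvanishing in (B). It therefore suffices to treat the region NE.

Put $\Lambda=24|V|$. Then $Q_X\pm\Lambda=P_Xe^{\pm\tau_X}$ on interior cells, and $Q_Y\pm\Lambda=P_Ye^{\pm\tau_Y}$. By (G), all interior cells to the East of the given one, in its strip, lie in NE. We prove
\begin{equation}\label{eq:ind}
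w_{-+}\neq0,\qquad w_{--}/w_{-+}\ge e^{\tau_Y}
\end{equation}
for these cells by induction, moving West from the side cell $\xi=X_+$.

On the side cell $P_X=0$, and $Q_X\ge0$ by continuity, so $Q_X=\Lambda$. Equation (\ref{eq:cell}) at the corner $(-,+)$ gives $P_Yw_{--}=(Q_Y+\Lambda)w_{-+}$. Together with (B), this proves (\ref{eq:ind}) there.

Now take an interior cell whose eastern neighbour satisfies (\ref{eq:ind}). After an overall change of sign, $w_{++}>0$. Since $\tau_Y$ increases eastwards,
\[
R:=P_Yw_{+-}-(Q_Y+\Lambda)w_{++}\ge0 .
\]
Equation (\ref{eq:cell}) at the corners $(+,+)$, $(+,-)$ and $(-,+)$ gives, in turn,
\begin{align*}
P_Xw_{-+}-(Q_X+\Lambda)w_{++}&=R,\\
P_Xw_{--}-(Q_X+\Lambda)w_{+-}&=(Q_Y-\Lambda)w_{+-}-P_Yw_{++}=e^{-\tau_Y}R,\\
P_Yw_{--}-(Q_Y+\Lambda)w_{-+}&=(Q_X-\Lambda)w_{-+}-P_Xw_{++}=e^{-\tau_X}R .
\end{align*}
So all four values are positive, and (\ref{eq:decay}) and (\ref{eq:ind}) hold on this cell. \qed
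\end{proof}

\begin{corollary}\label{cor:zeros}
An admissible $6j$ symbol can vanish only if its tetrahedron has $V^2>0$. In that case the four tetrahedra with $X,Y$ replaced by $X\pm\frac12$, $Y\pm\frac12$ also have $V^2>0$.
\end{corollary}

\begin{proof}
By (B), a zero is a corner of four interior cells, and by Theorem \ref{th:forb} they are classical. If the site itself were nonclassical, one of them would be nonclassical by (G). \qed
\end{proof}

\subsection{Ridges}

The observation of \cite{images} on the envelope also has an exact form. Fix a row $y$. For a cell abscissa $\xi$, let $\tilde V(\xi)$ and $\tilde\theta(\xi)$ be the values of $V$ and $\theta_X$ at $(\xi,\sqrt{y(y+1)})$. Where $\tilde V^2>0$, let $\mathcal M(\xi)>0$ be the amplitude of the sinusoid of frequency $\tilde\theta(\xi)$ through the two symbols at $X=\xi\pm\frac12$.

\begin{proposition}
As $\xi$ increases, $\mathcal M(\xi)$ is nonincreasing up to the ridge, where $\tilde V$ is largest, and nondecreasing after it.
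\end{proposition}

\begin{proof}
By (\ref{eq:angle}) and (\ref{eq:flux}), $\mathcal M(\xi)^2=w^2+g_X^2/(24\tilde V(\xi))^2$, where $w$ and $g_X$ may be taken at either of the two sites. For $\xi$ and $\xi+1$, use the common site. Then $\mathcal M$ and $\tilde V$ change in opposite directions. Finally, $\tilde V^2$ is a concave quadratic in $\xi^2$. \qed
\end{proof}

\subsection{Signs in the general case}

We give a vanishing symbol the sign of its eastern neighbour. By the recurrence, this is opposite to the sign of its western neighbour. Put $i=x_{\max}-x$, $k=y_{\max}-y$ and $n=N-1$.

\begin{theorem}\label{th:asm}
There is an integer function $h(i,k)$, with $h(0,0)=0$, which increases by $1$ on each step West or South that changes the sign of $w$, and is unchanged on the other steps. Thus $\sgn w=(-1)^{a+b+c+d+h}$. It has the following properties.
\begin{enumerate}
\item[(i)] $h(i,0)=h(0,k)=0$, $h(n,k)=k$ and $h(i,n)=i$.
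\item[(ii)] At the corners of an interior cell in NE, SE, NW or SW, the value of $h$ is $0$, $i$, $k$ or $i+k-n$, respectively.
\item[(iii)] On every interior cell,
\[
h_{--}-h_{++}\in
\begin{cases}\{0,1\}&\text{if }Q_X+Q_Y\ge0,\\ \{1,2\}&\text{if }Q_X+Q_Y\le0,\end{cases}
\]
\[
h_{-+}-h_{+-}\in
\begin{cases}\{0,1\}&\text{if }Q_Y\ge Q_X,\\ \{-1,0\}&\text{if }Q_Y\le Q_X.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
On a classical cell, choose $M$ in (\ref{eq:wave}) with the sign $(-1)^{a+b+c+d}$, and put
\[
\nu_{st}=\lceil\phi_{st}/\pi\rceil-1 .
\]
The sign of $w_{st}$ is that of $(-1)^{\nu_{st}}M$. This includes the case $w_{st}=0$, as one sees by looking at the horizontal neighbour in the cell. A step West or South raises $\phi$ by an angle in $(0,\pi)$. So it raises $\nu$ by $1$ if the sign changes, and by $0$ otherwise. The two routes from the corner $(+,+)$ to the corner $(-,-)$ therefore contain equally many sign changes.

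The same is true on a nonclassical cell. By Theorem \ref{th:forb}, both horizontal edges change sign if $\epsilon_X=-1$, and neither does if $\epsilon_X=1$. The vertical edges depend on $\epsilon_Y$ in the same way. Hence $h$ is well defined, and (i) follows from (B).

For (ii), count the sign changes along the strip, using (G). Start from the East side for an eastern cell, and from the West side for a western one.

On a classical cell, the two differences in (iii) are differences of $\nu$ across the phase increments $\theta_X+\theta_Y$ and $\theta_X-\theta_Y$. The claim follows because, by (\ref{eq:angle}),
\begin{equation}\label{eq:sum}
P_XP_Y\sin(\theta_X\pm\theta_Y)=24V\,(Q_Y\pm Q_X).
\end{equation}
On a nonclassical cell, (iii) follows from (ii). \qed
\end{proof}

Arrays with increments $0$ or $1$ and the boundary values (i) are exactly the corner sums of $n\times n$ alternating sign matrices \cite{RR}. This part of the theorem reflects the usual oscillation properties of Jacobi matrices. Parts (ii) and (iii) depend on the tetrahedron. By (ii), every nonclassical cell is frozen. By (iii), cells of constant sign and checkerboard cells lie strictly on opposite sides of the algebraic curve $Q_X+Q_Y=0$. The curve $Q_X=Q_Y$ separates vertical from horizontal stripes in the same way.

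We next compare $h$ with the Ponzano--Regge phase. From (\ref{eq:angle}), $\partial_Y\theta_X=\partial_X\theta_Y=-XY/(6V)$ in the classical region. Both derivatives vanish where $V^2<0$. By (\ref{eq:ends}), integrating $XY/(6V)$ over the classical points to the north-east of $(X,Y)$ gives
\begin{equation}\label{eq:omega}
\Omega(X,Y):=\int_X^{X_+}\theta_X(X',Y)\,dX'=\int_Y^{Y_+}\theta_Y(X,Y')\,dY' .
\end{equation}
In the classical region,
\[
\Omega=\pi(A+B+C+D)-\sum_{\text{edges}}\ell\,\theta_\ell ,
\]
where the sum is the Regge action. Indeed, the two sides have the same gradient by Schl\"afli's identity, and both vanish at the flat convex quadrilaterals.

\begin{theorem}\label{th:height}
At every site of every screen, $|h-\Omega/\pi|\le5+\frac14\log N$.
\end{theorem}

\begin{proof}
First we bound the variation of $\theta_X$ along a horizontal line. For $0<\kappa<1$, the equation $X^2(Q_X^2-\kappa^2P_X^2)=0$ is a quartic in $X^2$ with leading coefficient $1-\kappa^2$. So the values $\theta$ and $\pi-\theta$, for $0<\theta<\pi/2$, are together taken at most four times. The total variation is therefore at most $2\pi$.

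Choose a strip $\eta$ adjacent to the given site, and let $\xi_1<\dots<\xi_r$ be its classical cells. They are consecutive. On each, normalize $M$ as in the last proof, and shift $\psi$ by a multiple of $2\pi$ so that $\nu=h$. Let $\chi^{W}=\psi+\theta_X/2$ and $\chi^{E}=\psi-\theta_X/2$ be the phases at the midpoints of the western and eastern edges.

Consider a vertical edge shared by two classical cells, with upper value $w_+$ and lower value $w_-$. For either cell, with $\chi$ its phase on that edge,
\[
w_--w_+=2M\cos\chi\,\sin\tfrac{\theta_Y}2,\qquad
w_-+w_+=2M\sin\chi\,\cos\tfrac{\theta_Y}2 .
\]
Thus $(\cos\chi,\sin\chi)$ points along $(ue^{-z},v)$, where $z=\log\tan(\theta_Y/2)$ and $(u,v)$ is the same for both cells. As $z$ varies, this direction stays in one closed quadrant and turns at rate at most $1/2$. Both phases lie in $(h\pi,h\pi+3\pi/2)$, with $h$ the height of the upper site, so no multiple of $2\pi$ intervenes. Hence
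\begin{equation}\label{eq:jump}
|\chi^E_j-\chi^W_{j+1}|\le\min\big(\tfrac\pi2,\ \tfrac12|z_j-z_{j+1}|\big).
\end{equation}
Since $Q_Y$ is affine in $\xi^2$,
\[
e^{2z}=\frac{P_Y-Q_Y}{P_Y+Q_Y}=\frac{\rho_+-\xi^2}{\xi^2-\rho_-}
\]
for some $\rho_-<\xi_1^2$ and $\rho_+>\xi_r^2$. So $z$ is decreasing, and for $r\ge4$,
\[
e^{2(z_2-z_{r-1})}\le\frac{\xi_r^2-\xi_2^2}{\xi_r^2-\xi_{r-1}^2}\cdot\frac{\xi_{r-1}^2-\xi_1^2}{\xi_2^2-\xi_1^2}\le (r-2)^3 .
\]
We bound the first and last jumps by $\pi/2$ each. The sum of all the jumps (\ref{eq:jump}) is then at most $\pi+\frac34\log N$, and this is clear also for $r\le3$.

Now $h$ is the number of sign changes to the East of the site. A nonclassical cell contributes exactly $\theta_X/\pi$. At the two ends of the run of classical cells we replace $\pi h$ by $\chi$. Since $\chi-\pi h\in(-\pi/2,3\pi/2)$, this costs at most $2\pi$ in total. Therefore
\[
\Big|\pi h-\sum_{X<\xi<X_+}\theta_X(\xi,\eta)\Big|\le3\pi+\tfrac34\log N .
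\]
The sum is the midpoint rule on $[X,X_+-\frac12]$, whose error is at most half the variation. So it differs from $\Omega(X,\eta)$ by at most $\pi+\pi/2$. Finally, $|\Omega(X,\eta)-\Omega(X,Y)|\le\pi/2$ and $3/(4\pi)<1/4$. \qed
\end{proof}

\subsection{Nodal domains}

Join horizontally or vertically adjacent sites of equal sign. The connected components are the \emph{nodal domains} of the screen. Let $\mathcal N$ be their number.

\begin{theorem}\label{th:nodal}
If $F$ is the number of interior cells of constant sign, then $\mathcal N=N+F$. Moreover,
\begin{equation}\label{eq:count}
\mathcal N=\iint_{\mathcal S}\Big(1-\frac{\theta_X+\theta_Y}{\pi}\Big)_{\!+}dX\,dY+O(N\log N),
\end{equation}
where $(\cdot)_+$ is the positive part and the implied constant is absolute.
\end{theorem}

\begin{proof}
A cycle of the graph just defined lies in a level set of $h$. Since $h$ is monotone along rows, every site inside the cycle lies in the same level set. So the bounded faces are exactly the $F$ cells of constant sign.

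By Theorem \ref{th:asm}(i), row $k$ has $k$ sign changes and column $i$ has $i$. Of the $2N(N-1)$ adjacent pairs, exactly $N(N-1)$ therefore have equal signs. Euler's formula gives
\[
\mathcal N=N^2-N(N-1)+F=N+F .
\]

We count $F$ along the diagonals $X-Y=\text{const}$. On each diagonal, $XY(Q_X+Q_Y)$ is a polynomial of degree five in $X$, with leading coefficient $6$. So the cells with $Q_X+Q_Y>0$ form at most three runs. By Theorem \ref{th:asm}(iii), all cells of constant sign belong to these runs, and on every other cell of a run $h_{--}-h_{++}=1$.

A run of $L$ cells thus contains exactly $L-\Delta h$ cells of constant sign, where $\Delta h$ is the increase of $h$ from its north-eastern to its south-western end. By Theorem \ref{th:height} and (\ref{eq:omega}),
\[
L-\Delta h=\int_{\text{run}}\Big(1-\frac{\theta_X+\theta_Y}\pi\Big)dY+O(\log N).
\]
The integrand is nonnegative where $Q_X+Q_Y\ge0$, and nonpositive where $Q_X+Q_Y\le0$. This follows from (\ref{eq:sum}) at classical points and is immediate elsewhere. Let $f$ be its positive part. The diagonal then contributes $\int f\,dY+O(\log N)$, since the ends of the runs cost only $O(1)$.

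There are fewer than $2N$ diagonals, and they meet each horizontal line at unit spacing. Along such a line $f$ has variation at most $3$, because $\theta_Y$ is monotone and $\theta_X$ has variation at most $2\pi$. So the sum of $f$ over the intersection points is $\int f\,dX+O(1)$. Integrating in $Y$ proves (\ref{eq:count}). \qed
\end{proof}

\subsection{The symmetric case}

\begin{corollary}
For $a=b=c=d$ and $N=2a+1$,
\[
\mathcal N=(2-\sqrt3)\,N^2+O(N\log N).
\]
\end{corollary}

\begin{proof}
Measure lengths in units of $N$, so that $\mathcal S=[0,1]^2$. In the classical region $\cos^2(\theta_X/2)=Y^2/(1-X^2)$. Also
\[
Q_X+Q_Y=(X+Y)(X^2+XY+Y^2-1).
\]
The dividing curve is thus an arc of an ellipse, crossed once by each diagonal $X-Y=\delta$, $|\delta|<1$. On this arc $\theta_X+\theta_Y=\pi$. With $q=\tan(\theta_X/2)$, we have there
\[
q^2=\frac XY,\qquad \delta^2=\frac{(1-q^2)^2}{1+q^2+q^4}.
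\]
Since $\Omega=0$ on the North and East sides, the integral of $f$ along the diagonal is
\[
I(\delta)=1-\max(X,Y)-\Omega(X,Y)/\pi ,
\]
evaluated on the arc. Differentiating along the arc gives
\[
I'(\delta)=\theta_X/\pi-\tfrac12-\tfrac12\sgn\delta .
\]
Both $I$ and $I'$ vanish at $\delta=\pm1$. We integrate by parts twice. The jump of $I'$ at $\delta=0$ contributes nothing, so
\begin{align*}
\int_{-1}^1 I\,d\delta=\frac1{2\pi}\int_0^\pi\delta^2\,d\theta_X
&=\frac1\pi\int_0^\infty\Big(\frac4{1+q^2}-\frac{3(1+q^2)}{1+q^2+q^4}\Big)dq\\
&=2-\sqrt3 .
\end{align*}
Theorem \ref{th:nodal} completes the proof. \qed
\end{proof}

\section{Discussion and concluding remarks}

The division of the screen into waves and evanescent corners, seen in the images of \cite{images}, holds exactly and for all spins. Every classical cell carries a plane wave with the tetrahedral frequencies. On every nonclassical cell the symbols are nonzero and decay outwards. No condition is needed at the gates, or on the degenerate screens where gates coalesce.

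\textit{Arctic curve.} Let the four spins grow in fixed proportions. By Theorem \ref{th:height}, $h/N$ converges uniformly to the rescaled $\Omega/\pi$. Its slopes $\theta_X/\pi$ and $\theta_Y/\pi$ lie strictly between $0$ and $1$ precisely in the classical region. So the Regge action gives the limit shape of these alternating sign matrices, and the caustic is their arctic curve.

\textit{Further curves on the screen.} Caustics and ridges describe the modulus of the symbols. The curves $Q_X\pm Q_Y=0$ describe their signs. Inside the caustic, they are the loci $\theta_X+\theta_Y=\pi$ and $\theta_X=\theta_Y$.

\textit{Limits of the results.} The numbers $M$ and $\psi$ in (\ref{eq:wave}) change from cell to cell. We have not estimated $M$, and we have compared $\psi$ with the Ponzano--Regge value $\Omega+\pi/4$ only up to $O(\log N)$. Our results therefore do not give the sign of an individual symbol deep inside the caustic. It would be interesting to find the $q$ analogue of Theorem \ref{th:wave}, with spherical or hyperbolic tetrahedra.

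\end{document}
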